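\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{On a monotonicity formula and scattering for a NLS-ODE model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

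\begin{abstract}
In this paper, we give a short proof of the theorem of Cuccagna and Maeda
that radial solutions of small mass and arbitrary energy scatter for a cubic
nonlinear Schr\"odinger equation (NLS) coupled to an oscillator. The proof
rests on one bounded increasing functional, the sum of a virial term and a
Fermi Golden Rule term. It needs no concentration compactness, no resolvent
estimates and no continuity argument. We also show that radial symmetry can
be dropped.
\end{abstract}

\section{Introduction}

Two quite different theories describe the long time behavior of nonlinear
dispersive waves. One, which goes back to Buslaev--Perelman \cite{BP} and
Soffer--Weinstein \cite{SW}, is perturbative, and explains how a discrete
mode is drained by a nonlinear resonance with the continuous spectrum
(\textit{radiation damping}). The other, the concentration compactness and
rigidity method of Kenig--Merle \cite{KeMe}, reaches large solutions.
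Nakanishi \cite{N} adapted the latter to radial solutions of small mass of
a NLS whose potential has one eigenvalue; see Masaki--Murphy--Segata
\cite{MMS} for the non--radial case.

To study radiation damping at large energy, Cuccagna and Maeda \cite{CM}
proposed the model
\begin{align}
\im \dot \xi &= -\Delta \xi + |\xi|^2\xi + |z|^2z\, G, \label{eq:xi}\\
\im \dot z &= z + \tfrac12 z^2 (G|\xi) + |z|^2\overline{(G|\xi)}.
\label{eq:z}
\end{align}
The unknown $(\xi,z)$ takes values in $H^1(\R^3,\C)\times\C$, the function
$G$ is in the Schwartz class $\cS(\R^3,\C)$, and
$(u|v)=\int_{\R^3}u\bar v\,dx$. With $\<u,v\>=\Re(u|v)$, the conserved
energy and mass are
\begin{align*}
\mathbb E&=\tfrac12\|\nabla\xi\|_{L^2}^2+\tfrac14\|\xi\|_{L^4}^4+|z|^2
+\<|z|^2zG,\xi\>, &
\mathbb M&=\tfrac12\|\xi\|_{L^2}^2+|z|^2 .
\end{align*}
The cubic term is $H^1$ subcritical and the coupling terms are locally
Lipschitz on $H^1\times\C$. So the standard Cauchy theory \cite{caz} gives,
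for each datum in $H^1\times\C$, a unique solution in $C(\R,H^1\times\C)$,
and $\xi$ stays radial if $\xi(0)$ and $G$ are radial. The resonance is
expressed by the Fermi Golden Rule hypothesis
\begin{equation}\label{eq:FGR}
\widehat G(y):=\int_{\R^3}e^{-\im x\cdot y}G(x)\,dx\neq0
\quad\text{for some $y$ with }|y|=1.
\end{equation}

\begin{definition}[Scattering]
A solution $(\xi,z)$ scatters if there are $\varphi_+,\varphi_-\in H^1$
s.t.\ $\|\xi(t)-e^{\im t\Delta}\varphi_\pm\|_{H^1}+|z(t)|\to0$ as
$t\to\pm\infty$.
\end{definition}

Our purpose is to give a simple proof of the main result of \cite{CM}.

\begin{theorem}[Cuccagna--Maeda]\label{thm:main}
Let $G\in\cS(\R^3,\C)$ be radial and satisfy \eqref{eq:FGR}. There is
$\delta>0$, depending only on $G$, s.t.\ every solution of
\eqref{eq:xi}--\eqref{eq:z} with $\xi(0)\in H^1$ radial and
\begin{equation}\label{eq:small}
\|\xi(0)\|_{L^2}+|z(0)|\le\delta
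\end{equation}
scatters.
\end{theorem}

Our main estimate does not use symmetry. With one more step we obtain the
following, which is not contained in \cite{CM}.

\begin{theorem}\label{thm:nonrad}
Theorem \ref{thm:main} holds without the assumption that $G$ and $\xi(0)$
are radial.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is that $\delta$ is independent of
$\|\nabla\xi(0)\|_{L^2}$. The proof in \cite{CM}, the only one we know of,
is by contradiction. It combines a small data theory based on local decay
for $e^{\im t\Delta}(-\Delta-1-\im0)^{-1}$, non--admissible Strichartz
estimates, perturbation lemmas in Nakanishi's seminorm, linear and nonlinear
profile decompositions, an induction over the profiles, and a rigidity
argument. None of these is used here.

Let us describe our argument. Write $f=|z|^2z$. A virial functional $\cI$,
truncated at distance $R$ from the origin, satisfies
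\begin{equation}\label{eq:intro1}
\dot\cI\ge \cD-C_0|f|\cD^{1/2},
\end{equation}
where $\cD$ is a localized energy of $\xi$ and $C_0$ \textit{does not depend
on $R$}. Given $\varepsilon>0$, hypothesis \eqref{eq:FGR} provides an
approximate solution $\psi$ of $-\Delta\psi=\psi$ with $(G|\psi)=1$, for
which $\cJ=\<\im\xi,f\psi\>$ satisfies
\begin{equation}\label{eq:intro2}
\dot\cJ\ge|f|^2-\varepsilon|f|\cD^{1/2}
\end{equation}
if $R$ is large and the mass is small. A linear combination of $\cI$ and
$\cJ$ is then bounded and has derivative $\gtrsim\cD+|z|^6$. Hence
$\cD+|z|^6$ is integrable in time. For radial $\xi$ the quantity $\cD$
controls $\|\xi\|_{L^6}^4$, and one application of the Strichartz estimates
concludes the proof.

The energy does not enter in the choice of $\delta$ for the following
reason. In \eqref{eq:intro1} the nonlinearity has a good sign, and it
contributes a weighted integral of $|\xi|^4$ to $\cD$. In \eqref{eq:intro2}
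it appears only through $\int|\xi|^3|\psi|$, which by Cauchy--Schwarz is
$\lesssim\|\xi\|_{L^2}\cD^{1/2}$.

Several ideas are borrowed. The functional $\cJ$, and its coupling with a
virial estimate at a large scale, are adapted from Kowalczyk--Martel
\cite[Propositions 1 and 2]{KoMa}, which builds on
Kowalczyk--Martel--Mu\~noz \cite{KMM}; see \cite{CM2} for this approach in
the case of the NLS. Those works treat one dimensional perturbations which
are small in the energy space. The replacement of concentration compactness
by a virial/Morawetz estimate and a radial Sobolev inequality follows
Dodson--Murphy \cite{DM}, these two tools going back to Lin--Strauss
\cite{LS} and Strauss \cite{St}. For Theorem \ref{thm:nonrad} we use the
interaction Morawetz functional of
Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}. Our contribution is
to show that for \eqref{eq:xi}--\eqref{eq:z} the scheme of \cite{KoMa}
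closes under smallness of the mass alone, and that with a suitable weight it
gives the scattering norm directly.

The paper is arranged as follows. Section \ref{sec:prelim} contains notation
and a scattering criterion. We prove \eqref{eq:intro1} in section
\ref{sec:virial}, \eqref{eq:intro2} in section \ref{sec:FGR}, and Theorem
\ref{thm:main} in section \ref{sec:scat}. Section \ref{sec:nonrad} is needed
only for Theorem \ref{thm:nonrad}.

\section{Notation and preliminary results}\label{sec:prelim}

We adopt the following conventions.
\begin{itemize}
\item $G\in\cS$ satisfies \eqref{eq:FGR} and $(\xi,z)$ is a solution of
\eqref{eq:xi}--\eqref{eq:z}. No symmetry is assumed unless we say so.
\item $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, and $L^pX(I)=L^p(I,X)$ for
an interval $I$.
\item $\alpha\lesssim\beta$ means $\alpha\le C\beta$ with $C$ depending at
most on $G$.
\item $f:=|z|^2z$ and $K:=\sup_{t\in\R}\|\xi(t)\|_{H^1}$.
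\end{itemize}
We have $K<\infty$, because $\mathbb M$ and $\mathbb E$ are conserved and
$\frac12\|\nabla\xi\|_2^2\le\mathbb E+|z|^3\|G\|_2\|\xi\|_2$. Under
\eqref{eq:small} we have $\mathbb M\le\delta^2$, so that
\begin{equation}\label{eq:mass}
\|\xi(t)\|_2\le2\delta,\qquad|z(t)|\le\delta\qquad\text{for all }t\in\R.
\end{equation}
Inserting \eqref{eq:z} in $\dot f=2|z|^2\dot z+z^2\dot{\bar z}$, we find
\begin{equation}\label{eq:f}
\im\dot f=f+\tfrac32|z|^4\,\overline{(G|\xi)}.
\end{equation}

A pair $(p,q)$ is admissible if $2/p+3/q=3/2$ and $2\le q\le6$. The only
dispersive estimate we quote is the following, see \cite{KT} or
\cite[Theorem 2.3.3]{caz}.

\begin{lemma}[Strichartz estimates]\label{lem:stz}
Let $(p,q)$ and $(p_1,q_1)$ be admissible. There is $C>0$ s.t.\ for any
interval $I$ and any $t_0\in I$
\begin{align*}
\|e^{\im t\Delta}u_0\|_{L^pW^{1,q}(\R)}&\le C\|u_0\|_{H^1},\\
\Big\|\int_{t_0}^te^{\im(t-s)\Delta}F(s)\,ds\Big\|_{L^pW^{1,q}(I)}
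&\le C\|F\|_{L^{p_1'}W^{1,q_1'}(I)}.
\end{align*}
\end{lemma}

The next criterion is standard; compare the end of the proof of
\cite[Theorem 2.1]{CM}.

\begin{lemma}\label{lem:crit}
If $\xi\in L^4L^6(\R)$ and $z\in L^6(\R)$, then $(\xi,z)$ scatters.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{eq:F}
\big\||\xi|^2\xi+fG\big\|_{W^{1,6/5}}\lesssim K\|\xi\|_6^2+|z|^3.
\end{equation}
Duhamel's formula and Lemma \ref{lem:stz}, for the pairs $(\infty,2)$ and
$(2,6)$, give
\begin{equation*}
\|e^{-\im t_2\Delta}\xi(t_2)-e^{-\im t_1\Delta}\xi(t_1)\|_{H^1}
\lesssim K\|\xi\|_{L^4L^6(t_1,t_2)}^2+\|z\|_{L^6(t_1,t_2)}^3 .
\end{equation*}
Thus $e^{-\im t\Delta}\xi(t)$ converges in $H^1$ as $t\to\pm\infty$. By
\eqref{eq:z} and the conservation of $\mathbb M$, $\dot z$ is bounded. Since
$z\in L^6(\R)$, it follows that $z(t)\to0$.
\end{proof}

\section{Virial estimates}\label{sec:virial}

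For $R>0$ and $r=|x|$ we set
\begin{equation*}
w=w_R:=\frac{R}{R+r},\qquad a=a_R:=Rr-R^2\log\Big(1+\frac rR\Big),
\end{equation*}
so that $\nabla a=wx$. Using $rw=R(1-w)$ and $w'=-w^2/R$, we see that the
Hessian $\nabla^2a$ has eigenvalues $a''=w^2$ and, twice, $a'/r=w$. Hence
\begin{equation}\label{eq:a1}
|\nabla a|\le R,\qquad w^2\le\nabla^2a\le 1,\qquad
2w\le\Delta a=2w+w^2\le3w .
\end{equation}
Moreover $r\Delta a=R(2-w-w^2)$ and $1/r\ge w/R$, so
\begin{equation}\label{eq:a2}
-\Delta^2a=\frac Rr(w+w^2)''=\frac{2w^3+6w^4}{Rr}
\ge\frac{2w^4}{R^2}=2|\nabla w|^2 .
\end{equation}
Since $\Delta a$ is Lipschitz, \eqref{eq:a2} holds in the sense of
distributions on all of $\R^3$. We define
\begin{align*}
B&:=2\nabla a\cdot\nabla+\Delta a,\\
\cI&:=\tfrac12\<B\xi,\im\xi\>=\int\nabla a\cdot\Im(\bar\xi\nabla\xi)\,dx,\\
\cD&:=\int\big(w^2|\nabla\xi|^2+|\nabla w|^2|\xi|^2+w|\xi|^4\big)\,dx.
\end{align*}
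By the Sobolev and Cauchy--Schwarz inequalities we have, uniformly in $R$,
\begin{equation}\label{eq:D}
\|w\xi\|_6^2\lesssim\|\nabla(w\xi)\|_2^2\le2\cD,\qquad
\int w^{1/2}|\xi|^3\,dx\le\|\xi\|_2\,\cD^{1/2}.
\end{equation}

\begin{lemma}[Virial identity]\label{lem:virial}
We have $\cI\in C^1(\R)$ and
\begin{equation}\label{eq:virial}
\dot\cI=\int\Big(2\nabla\bar\xi\cdot(\nabla^2a)\nabla\xi
-\tfrac12\Delta^2a\,|\xi|^2+\tfrac12\Delta a\,|\xi|^4\Big)dx+\<B\xi,fG\>.
\end{equation}
The same holds with $a$ replaced by a multiple of any of its translates.
\end{lemma}

\begin{proof}
Suppose first that $u\in C^1(\R,H^2)$ solves $\im\dot u=-\Delta u+F$. The
operator $B$ is skew--symmetric, so
$\frac{d}{dt}\frac12\<Bu,\im u\>=\<Bu,\im\dot u\>$. Integrating by parts,
\begin{equation*}
\frac{d}{dt}\frac12\<Bu,\im u\>
=\int\Big(2\nabla\bar u\cdot(\nabla^2a)\nabla u
+\tfrac12\nabla\Delta a\cdot\nabla|u|^2\Big)dx+\<Bu,F\>.
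\end{equation*}
Since $\nabla a$, $\nabla^2a$ and $\nabla\Delta a$ are bounded, both
$\<Bu,\im u\>$ and the r.h.s.\ are continuous in $(u,F)\in H^1\times L^2$.
Mollifying \eqref{eq:xi} in $x$ and passing to the limit in the time
integrated identity, we see that it holds for $u=\xi\in C(\R,H^1)$ and
$F=|\xi|^2\xi+fG\in C(\R,L^2)$. It remains to integrate by parts the term
with $\nabla\Delta a$, and to note that
\begin{equation*}
\<B\xi,|\xi|^2\xi\>
=\int\Big(\tfrac12\nabla a\cdot\nabla|\xi|^4+\Delta a\,|\xi|^4\Big)dx
=\tfrac12\int\Delta a\,|\xi|^4\,dx.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:I}
There is $C_0>0$, depending only on $G$, s.t.\ for every $R>0$ and every
solution
\begin{equation*}
\dot\cI\ge\cD-C_0|f|\cD^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq:a1} and \eqref{eq:a2}, the integral in \eqref{eq:virial} is at
least $\cD$. From $\nabla a=wx$, $0\le\Delta a\le3w$ and \eqref{eq:D} we get
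\begin{equation*}
|(B\xi|G)|\le2\|xG\|_2\|w\nabla\xi\|_2+3\|G\|_{6/5}\|w\xi\|_6
\lesssim\cD^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Fermi Golden Rule estimates}\label{sec:FGR}

Hypothesis \eqref{eq:FGR} is used only in the following lemma.

\begin{lemma}\label{lem:psi}
For any $\varepsilon>0$ there are $\psi\in\cS(\R^3,\C)$ and
$V\in\cS(\R^3,\C^3)$ s.t.
\begin{equation*}
(G|\psi)=1,\qquad(\Delta+1)\psi=\dv V,\qquad\|V\|_2\le\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
For $\eta>0$ let $\phi:=((\Delta+1)^2+\eta)^{-1}G\in\cS$ and
$c:=(G|-\Delta\phi)$. Then
\begin{equation*}
c=\|\nabla(\Delta+1)\phi\|_2^2+\eta\|\nabla\phi\|_2^2
=\frac1{(2\pi)^3}\int\frac{|y|^2|\widehat G(y)|^2}{(|y|^2-1)^2+\eta}\,dy .
\end{equation*}
By \eqref{eq:FGR}, $|\widehat G|$ has a positive lower bound near some point
of the unit sphere, and $(|y|^2-1)^{-2}$ is not integrable near that point.
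By monotone convergence, $c\to\infty$ as $\eta\to0^+$. We fix $\eta$ with
$c\ge\varepsilon^{-2}$ and set
\begin{equation*}
\psi:=-c^{-1}\Delta\phi,\qquad V:=-c^{-1}\nabla(\Delta+1)\phi .
\end{equation*}
The two identities are immediate, and
$\|V\|_2^2\le c^{-1}\le\varepsilon^2$.
\end{proof}

\begin{proposition}\label{prop:J}
For any $\varepsilon>0$ there are $\psi\in\cS$, $R\ge1$ and
$\delta\in(0,1]$, depending only on $G$ and $\varepsilon$, s.t.\ for every
solution satisfying \eqref{eq:small} the function $\cJ:=\<\im\xi,f\psi\>$
obeys
\begin{equation*}
\dot\cJ\ge|f|^2-\varepsilon|f|\cD^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
Take $\psi$ and $V$ from Lemma \ref{lem:psi}, with
$\|V\|_2\le\varepsilon/4$. Since $\xi\in C^1(\R,H^{-1})$, we have
$\cJ\in C^1(\R)$ and
$\dot\cJ=\<\im\dot\xi,f\psi\>-\<\xi,\im\dot f\psi\>$. Substituting
\eqref{eq:xi} and \eqref{eq:f}, and using $(G|\psi)=1$, we obtain
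\begin{equation}\label{eq:J}
\dot\cJ=|f|^2-\<\xi,f(\Delta+1)\psi\>+\<|\xi|^2\xi,f\psi\>
-\tfrac32|z|^4\Re\big[(G|\xi)(\xi|\psi)\big].
\end{equation}
Fix $R\ge1$ with $R^{-1}\||x|V\|_2\le\varepsilon/4$. Since
$w^{-1}=1+|x|/R$,
\begin{equation*}
|\<\xi,f(\Delta+1)\psi\>|=|\<\nabla\xi,fV\>|
\le|f|\,\|w^{-1}V\|_2\|w\nabla\xi\|_2\le\frac\varepsilon2|f|\cD^{1/2}.
\end{equation*}
For the last two terms of \eqref{eq:J} we use \eqref{eq:mass} and
\eqref{eq:D}. With a constant $C_1$ depending only on $G$ and $\psi$,
\begin{align*}
|\<|\xi|^2\xi,f\psi\>|
&\le|f|\,\|w^{-1/2}\psi\|_\infty\int w^{1/2}|\xi|^3\,dx
\le C_1\delta|f|\cD^{1/2},\\
\tfrac32|z|^4|(G|\xi)(\xi|\psi)|
&\le\tfrac32|f|\,|z|\,\|G\|_2\|\xi\|_2\|w^{-1}\psi\|_{6/5}\|w\xi\|_6
\le C_1\delta^2|f|\cD^{1/2}.
\end{align*}
It suffices to take $\delta\le1$ with $C_1\delta\le\varepsilon/4$.
\end{proof}

\section{Scattering}\label{sec:scat}

From now on $\psi$, $R$ and $\delta$ are those of Proposition \ref{prop:J}
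for $\varepsilon=1/(4C_0)$. This choice is not circular, because the
constant $C_0$ of Proposition \ref{prop:I} is independent of $R$. In
particular $\psi$, $R$ and $\delta$ depend only on $G$. Our main estimate is
the following.

\begin{proposition}\label{prop:main}
Every solution satisfying \eqref{eq:small} obeys
\begin{equation*}
\int_\R\big(\cD+|z|^6\big)\,dt\lesssim K .
\end{equation*}
\end{proposition}

\begin{proof}
By Propositions \ref{prop:I} and \ref{prop:J},
\begin{equation}\label{eq:mono}
\frac d{dt}\big(\cI+4C_0^2\cJ\big)
\ge\cD-2C_0|f|\cD^{1/2}+4C_0^2|f|^2\ge\tfrac12\cD+2C_0^2|z|^6 .
\end{equation}
By \eqref{eq:mass} and \eqref{eq:a1}, at all times
$|\cI|\le R\|\xi\|_2\|\nabla\xi\|_2\lesssim K$ and
$|\cJ|\le|z|^3\|\psi\|_2\|\xi\|_2\lesssim K$. The claim follows by
integrating \eqref{eq:mono}.
\end{proof}

Symmetry enters only through the next inequality, at fixed time.

\begin{lemma}\label{lem:radial}
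If $\xi\in H^1$ is radial, then
$\|\xi\|_6^4\lesssim\big(\|\xi\|_{H^1}^2+\|\xi\|_2^{2/3}\big)\cD$.
\end{lemma}

\begin{proof}
Recall that $R\ge1$. For $|x|\le1$ we have $w\ge1/2$, so by \eqref{eq:D}
\begin{equation*}
\|\xi\|_{L^6(|x|\le1)}^4\le4\|\xi\|_6^2\|w\xi\|_6^2
\lesssim\|\xi\|_{H^1}^2\cD .
\end{equation*}
As a function of the radius, $\xi$ belongs to $H^1(1,\infty)$, so it is
locally absolutely continuous and tends to $0$ at infinity. The weight $w$
is decreasing, and $w(s)^{-1}\le2s$ for $s\ge1$. Hence, for $r\ge1$,
\begin{equation*}
w(r)^{-1/2}|\xi(r)|^3\le3\int_r^\infty w^{-1/2}|\xi|^2|\xi'|\,ds
\le12\int_1^\infty\big(w^{1/2}|\xi|^2\big)\big(w|\xi'|\big)s^2\,ds
\le\cD ,
\end{equation*}
the last step by Cauchy--Schwarz and $12<4\pi$. Using \eqref{eq:D} again,
\begin{equation*}
\int_{|x|\ge1}|\xi|^6\,dx\le\cD\int w^{1/2}|\xi|^3\,dx
\le\|\xi\|_2\,\cD^{3/2}.
\end{equation*}
Raising this to the power $2/3$ completes the proof.
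\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:main}, Lemma \ref{lem:radial} and \eqref{eq:mass} give
\begin{equation*}
\|z\|_{L^6(\R)}^6\lesssim K,\qquad\|\xi\|_{L^4L^6(\R)}^4\lesssim K+K^3 .
\end{equation*}
By Lemma \ref{lem:crit}, $(\xi,z)$ scatters.
\end{proof}

\section{Non--radial solutions}\label{sec:nonrad}

By Proposition \ref{prop:main} we have $|f|\cD^{1/2}\in L^1(\R)$. This makes
the forcing term an integrable error in the interaction Morawetz estimate of
\cite{CKSTT}, which takes the place of Lemma \ref{lem:radial}. Below $w$ and
$\cD$ are those of section \ref{sec:scat}, and $C_K$ denotes constants
depending only on $G$ and $K$.

\begin{lemma}\label{lem:inter}
Every solution satisfying \eqref{eq:small} has $\xi\in L^4L^4(\R)$.
\end{lemma}

\begin{proof}
For $\sigma>0$ let $A:=\sigma^{-1}a_\sigma$ and
$m_\sigma:=\sigma^{-3}(1+|x|/\sigma)^{-4}$. By \eqref{eq:a1} and
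\eqref{eq:a2},
\begin{equation*}
|\nabla A|\le1,\qquad\nabla^2A\ge0,\qquad0\le\Delta A\le3/|x|,\qquad
-\Delta^2A\ge2m_\sigma .
\end{equation*}
Set $\rho:=|\xi|^2$ and $j:=\Im(\bar\xi\nabla\xi)$. Denote by $\cI_y$ and
$B_y$ the functional and the operator of section \ref{sec:virial} for the
weight $A(\cdot-y)$, and define
\begin{equation*}
\cQ:=\int\rho(y)\,\cI_y\,dy=\iint\rho(y)\nabla A(x-y)\cdot j(x)\,dx\,dy .
\end{equation*}
Then $|\cI_y|\le K^2$ and $|\cQ|\le K^4$. The function
$(t,y)\mapsto\cI_y(t)$ belongs to $C(\R,W^{1,\infty})$ and, by Lemma
\ref{lem:virial}, to $C^1(\R,L^\infty)$. By \eqref{eq:xi}, the identity
$\dot\rho=-2\dv j+2\Im(fG\bar\xi)$ holds when tested against functions in
$W^{1,\infty}$. So we may differentiate $\cQ$ by the product rule. Writing
$H=\nabla^2A(x-y)$ and discarding the nonnegative term of \eqref{eq:virial}
which contains $|\xi|^4$, we get
\begin{align*}
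\dot\cQ\ge{}&\iint m_\sigma(x-y)\rho(x)\rho(y)\,dx\,dy\\
&+2\iint\Big(\rho(y)|H^{1/2}\nabla\xi(x)|^2-j(y)\cdot Hj(x)\Big)dx\,dy\\
&+\int\rho(y)\<B_y\xi,fG\>\,dy+2\int\Im(fG\bar\xi)(y)\,\cI_y\,dy .
\end{align*}
The second line is nonnegative, because $H$ is unchanged when $x$ and $y$
are exchanged and
\begin{equation*}
|j(y)\cdot Hj(x)|\le\tfrac12\rho(y)|H^{1/2}\nabla\xi(x)|^2
+\tfrac12\rho(x)|H^{1/2}\nabla\xi(y)|^2 .
\end{equation*}
The third line is at most $C_K|f|\cD^{1/2}$ in absolute value. Indeed, by
Hardy's inequality and \eqref{eq:D}, uniformly in $y$ and $\sigma$,
\begin{align*}
|(B_y\xi|G)|&\le\|w^{-1}G\|_2\Big(2\|w\nabla\xi\|_2
+3\big\||\cdot-y|^{-1}w\xi\big\|_2\Big)\lesssim\cD^{1/2},\\
\|G\xi\|_1&\le\|w^{-1}G\|_{6/5}\|w\xi\|_6\lesssim\cD^{1/2}.
\end{align*}
Integrating in time and using Proposition \ref{prop:main}, we conclude that
\begin{equation*}
\int_\R(m_\sigma*\rho\,|\,\rho)\,dt\le C_K\qquad\text{for all }\sigma>0 .
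\end{equation*}
For each $t$ we have $\rho\in L^2$, so the integrand converges to
$\|m_1\|_1\|\xi\|_4^4$ as $\sigma\to0^+$. Fatou's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonrad}]
Lemma \ref{lem:inter} and $\|\xi(t)\|_4\lesssim K$ give
$\xi\in L^8L^4(\R)$. For a bounded interval $I$ let
$X(I):=\|\xi\|_{L^{8/3}W^{1,4}(I)}$, which is finite by Lemma \ref{lem:stz}
and \eqref{eq:F}. We apply Lemma \ref{lem:stz} once more, with
$(p_1,q_1)=(8/3,4)$ for the cubic term and $(p_1,q_1)=(2,6)$ for the forcing
term. By H\"older's inequality,
\begin{equation*}
X(I)\le C\big(K+\|z\|_{L^6(\R)}^3\big)+C\|\xi\|_{L^8L^4(I)}^2X(I),
\end{equation*}
with $C$ independent of $I$. Split $\R$ into finitely many intervals on
which $C\|\xi\|_{L^8L^4}^2\le1/2$. On their bounded subintervals the last
term can be absorbed, and therefore
$\xi\in L^{8/3}W^{1,4}(\R)\subset L^{8/3}L^6(\R)$. Since also
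$\xi\in L^\infty L^6(\R)$, we have $\xi\in L^4L^6(\R)$. Proposition
\ref{prop:main} gives $z\in L^6(\R)$, and Lemma \ref{lem:crit} applies.
\end{proof}

\end{document}
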